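\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Main question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\tow}{\rightsquigarrow}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Interpolation for curves with multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix general points $p_1,\dots,p_s\in\PP^r$, with $r\ge3$, and multiplicities $m_1\ge\dots\ge m_s\ge1$. We determine when there is an unobstructed curve of degree $d$ and genus $g$ with an ordinary $m_i$-fold point at each $p_i$, provided that $s$ and $d-m_1-\dots-m_{r+1}$ are both at least $4r(g+9)$. This bound is independent of the multiplicities. The answer is a single inequality, which combines the parameter counts for the curve and for its projections from the points of largest multiplicity. We also compute the cohomology of the general twists of the normal bundle. In genus zero this answers, in the same range, a question of Dumitrescu and Miranda on the classes of $(i)$-curves.
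\end{abstract}

\tableofcontents

\section{Introduction}

Curves with assigned multiple points in general position are a classical subject in the plane. For $r\ge3$, a curve in $\PP^r$ is no longer a member of a linear system, and even the case of simple points was settled only recently. This paper is about arbitrary multiplicities.

\begin{question}
Let $p_1,\dots,p_s\in\PP^r$ be general. For which $d$, $g$ and $m_1,\dots,m_s$ does some curve of degree $d$ and geometric genus $g$ have an $m_i$-fold point at every $p_i$?
\end{question}

When all $m_i=1$, the answer is due to Sacchiero \cite{Sa} and Ran \cite{Ra} for rational curves, to Atanasov, Larson and Yang \cite{ALY} for nonspecial curves, and to Larson and Vogt \cite{LV} for Brill--Noether curves. The work of Cela and Lian \cite{CL} on secant linear spaces covers rational curves with one multiple point. Rational curves with several multiple points were studied by Kim, Lee and Oh \cite{KLO} when $d$ is large compared with $\sum m_i$, and by Gathmann \cite{Ga} through Gromov--Witten invariants. Dumitrescu and Miranda \cite{DM,DM2} studied the Cremona transforms of lines and the case of few points. They ask in \cite[\S3.1]{DM} which of the numerically possible classes contain a rational curve with normal bundle $\Oc(i)^{r-1}$. For plane curves, see \cite{GP,GLS}.

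To relate the question to normal bundles, let $X$ be the blowup of $\PP^r$ at the $p_i$, with hyperplane class $H$ and exceptional divisors $E_i$. A curve $C\subset X$ has \emph{class} $(d;m_1,\dots,m_s)$ if $H\cdot C=d$ and $E_i\cdot C=m_i$. We call a smooth connected curve $C\subset X$ \emph{unobstructed} if $H^1(N_{C/X})=0$. Order the multiplicities so that $m_1\ge\dots\ge m_s\ge1$, and put
\[
n=\sum m_i,\qquad \lambda=n-d+g-1,\qquad
\varphi(\ell)=\sum_{i=1}^{r-1}\max(2m_i,\ell)-(2d+2g-2).
\]
The expected number of parameters is
\begin{equation}\label{chi}
\chi(N_{C/X})=(r+1)d-(r-3)(g-1)-(r-1)n=2d+2g-2-(r-1)\lambda .
\end{equation}
Projection from $p_i$ lowers both $d$ and $n$ by $m_i$, so it preserves $\lambda$. Thus $\varphi(\lambda)\le0$ says that this count is nonnegative for $C$ and for its projections from $p_1,\dots,p_k$, for all $k\le r-1$. Our main result is that there is no other obstruction.

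\begin{theorem}\label{main}
Let $r\ge3$ and $g\ge0$, and put $B=4r(g+9)$. Suppose that
\begin{equation}\label{range}
s\ge B\qquad\text{and}\qquad d\ge m_1+\dots+m_{r+1}+B .
\end{equation}
Then $X$ contains an unobstructed curve $C$ of genus $g$ and class $(d;m_1,\dots,m_s)$ if and only if
\[
\sum_{i=1}^{r-1}\max(2m_i,\ n-d+g-1)\le 2d+2g-2 .
\]
In that case $C$ can be chosen so that $H^1(\Oc_C(H))=0$, its image in $\PP^r$ has an ordinary $m_i$-fold point at each $p_i$ and is smooth elsewhere, and
\begin{equation}\label{twists}
h^1(N_{C/X}(-D))=\max\bigl(0,\varphi(\lambda+t)\bigr)
\end{equation}
for a general effective divisor $D$ of every degree $t\ge0$.
\end{theorem}

The standard Cremona transformation at $p_1,\dots,p_{r+1}$ lowers the degree of a class unless $d\ge m_1+\dots+m_{r+1}$. Classes satisfying this inequality are called \emph{Cremona reduced}. The second hypothesis in \eqref{range} is therefore the usual normalization, up to an additive constant. For equal multiplicities only a hypothesis on $s$ remains.

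\begin{corollary}\label{equal}
Let $s\ge 12r(g+9)$ and $m\ge1$. There is an unobstructed curve of genus $g$ and class $(d;m,\dots,m)$ if and only if
$(r-1)sm\le(r+1)d-(r-3)(g-1)$.
\end{corollary}

In genus zero, \eqref{twists} gives the splitting type of $N_{C/X}$. In particular it answers the question of Dumitrescu and Miranda in the range \eqref{range}, including the case $i=-1$ of rigid curves.

\begin{corollary}\label{icurves}
Let $i\ge-1$. Let $\beta=(d;m_1,\dots,m_s)$ satisfy $-K_X\cdot\beta=2+i(r-1)$, and \eqref{range} with $g=0$. Then $\beta$ contains a smooth rational curve with normal bundle $\Oc(i)^{r-1}$ if and only if $(r-1)m_1\le d-1$.
\end{corollary}

We have not optimized $B$, and we do not classify the classes outside \eqref{range}. Some restriction is needed: Section~\ref{S:exc} gives infinitely many Cremona reduced classes which satisfy $\varphi(\lambda)\le0$ with $g=0$ but contain no irreducible rational curve. We also say nothing about obstructed curves. There are none when $g=0$ and $m_s=1$, because a rational curve through a general point is free.

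The difficulty in the proof is that the number $n$ of branches is unbounded, while the $p_i$ have only $rs$ parameters. We therefore place all but boundedly many branches on a rational curve built from a curve on a rational normal scroll. On the scroll, existence is a question about divisors on a surface. Moreover, the normal bundle in $\PP^r$ of \emph{every} immersed rational curve of class $aH$ on the scroll is almost balanced. The remaining error is bounded, and we remove it by attaching general lines. Each line modifies the normal bundle so that $h^1$ drops by two.

Both steps need the curve to move, whereas the curve we want may be rigid. We obtain this freedom by first merging some pairs of points. A point of multiplicity $m'+m''-1$ can afterwards be separated into points of multiplicities $m'$ and $m''$, with one branch passing through both.

\subsection*{Summary}
Section~\ref{S:mod} collects the facts we need on deformations and modifications, and proves the necessity of the inequality. Section~\ref{S:sep} shows how to separate a multiple point. Sections~\ref{S:plane} and~\ref{S:scroll} produce rational curves on blowups of the plane and on scrolls. In Section~\ref{S:comp} we construct the two main components of our degeneration, and in Section~\ref{S:proof} we glue them and prove the results above. Section~\ref{S:exc} describes the exceptional classes.

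\subsection*{Conventions}
\begin{itemize}
\item We work over $\CC$, with $r\ge3$, and $\PP^r$ is the space of lines in a vector space $V$.
\item Curves are connected, projective and at worst nodal. A \emph{curve in $\PP^r$} is an unramified map $f\colon\Gamma\to\PP^r$, not necessarily injective. Its normal bundle is $N_\Gamma$.
\item Marked points are distinct smooth points of $\Gamma$, and $Z$ denotes their sum. Several of them may have the same image.
\item On $\PP^1$, the symbol $(j)$ denotes the twist by the line bundle of degree $j$.
\end{itemize}

\section{Deformations and modifications}\label{S:mod}

If $H^1(N_\Gamma(-Z))=0$, then the deformation space of the marked map is smooth, and so is its evaluation map at the marked points. In particular, the images of the marked points can be moved to general position while keeping any coincidences among them. If $\Gamma$ is smooth and $Z$ is the preimage of the $p_i$, then the lift of $\Gamma$ to $X$ has normal bundle $N_\Gamma(-Z)$.

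Let $x$ be a node joining components $Y$ and $Y'$. Near $x$, the sections of $N_\Gamma|_Y$ are the sections of $N_Y$ with at most a simple pole in the direction of $Y'$. The subsheaf $N_Y$ is the kernel of the natural map $N_\Gamma|_Y\to T^1_x$ to the deformation space of the node \cite[\S3]{HH}.

\begin{lemma}\label{smooth}
Let $\Gamma$ be a tree of smooth curves in $\PP^r$. Suppose that one component $Y_0$ has $H^1(N_{Y_0}(-Z))=0$, and that every other component $Y$ is rational with $N_Y(-Z)$ globally generated. Then $H^1(N_\Gamma(-Z))=0$, and $\Gamma$ has a one-parameter smoothing with regular total space in which the images of the marked points stay fixed.
\end{lemma}
\begin{proof}
Let $N'_\Gamma$ be the kernel of $N_\Gamma\to\bigoplus T^1_x$, which is also the image of $f^*T_{\PP^r}$. Write $\Gamma=\Gamma'\cup_yY$, where $Y\ne Y_0$ is a leaf. Then $N'_\Gamma\to N'_{\Gamma'}$ is surjective, and its kernel contains $N_Y(-y)$ with finite colength. By induction $H^1(N'_\Gamma(-Z))=0$. Hence $H^1(N_\Gamma(-Z))=0$ and $H^0(N_\Gamma(-Z))\to\bigoplus T^1_x$ is surjective. Take an arc of deformations whose tangent vector is nonzero in every $T^1_x$.
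\end{proof}

By the Euler sequence, a point $q\in\PP^r$ determines a map $\Oc_\Gamma(H)\to N_\Gamma$. It is nonzero at each smooth point $y$ whose tangent line misses $q$, and its image there is the \emph{pointing bundle} of \cite[\S5]{ALY}. For such $y$, let $N_\Gamma[ky\tow q]$ be the bundle obtained by allowing poles of order $k$ at $y$ along the pointing bundle. The map vanishes to order at least two at points lying over $q$. So if $Z_q$ is the sum of the marked points over $q$, it extends to
\begin{equation}\label{pointing}
\Oc_\Gamma(H+2Z_q)\longrightarrow N_\Gamma .
\end{equation}
On a nondegenerate irreducible curve, the pointing bundles towards $r-1$ or fewer independent points are independent at a general point. Indeed, projection from their span is nonconstant, hence generically unramified.

\begin{lemma}\label{lower}
Let $C\subset X$ be a smooth curve of genus $g$ and class $(d;m_1,\dots,m_s)$, with $s>r$. Then $h^1(N_{C/X}(-D))\ge\varphi(\lambda+t)$ for every divisor $D$ of degree $t$.
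\end{lemma}
\begin{proof}
The map $\Oc(H)\to T_{\PP^r}$ given by $p_i$ lifts to $\Oc_X(H+E_i-\sum_{j\ne i}E_j)\to T_X$. Let $P_i$ be the restriction of the source to $C$. Then $\chi(P_i(-D))=2m_i-\lambda-t$. Take the sum of the $P_i$ over those $i\le r-1$ with $2m_i>\lambda+t$. It injects into $N_{C/X}$, since $C$ is nondegenerate. By \eqref{chi} the quotient $Q$ has $\chi(Q(-D))=-\varphi(\lambda+t)$. Finally $h^1(N_{C/X}(-D))\ge h^1(Q(-D))$.
\end{proof}

The next lemma is the one-secant degeneration of \cite[Lemmas 8.4 and 8.5]{ALY}, combined with a twist by the lines.

\begin{lemma}\label{limit}
Let $\Gamma=\Gamma_0\cup L_1\cup\dots\cup L_k$, where $L_j$ is the line joining a smooth point $y_j\in\Gamma_0$ to a point $q_j$, attached at $y_j$. Take a smoothing with regular total space and general fiber $C$. Let $\Lc$ be a line bundle on the total space, of degree $-\delta$ on every $L_j$, where $\delta\in\{0,1\}$. Then for $i=0,1$,
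\[
h^i(N_C\otimes\Lc)\le h^i\Bigl(N_{\Gamma_0}[2y_1\tow q_1]\cdots[2y_k\tow q_k]\otimes\Lc\bigl((1-\delta)\textstyle\sum y_j\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Twisting by $(2-\delta)\sum L_j$ does not change the general fiber. On $\Gamma$ it gives a bundle $\mathcal N$ with $\mathcal N|_{L_j}\simeq\Oc\oplus\Oc(-1)^{r-2}$, because $N_\Gamma|_{L_j}\simeq\Oc(2)\oplus\Oc(1)^{r-2}$.

The cone over $\Gamma_0$ with vertex $q_j$ is a smooth surface near $y_j$ and contains both branches. The normal bundle of $\Gamma$ in this cone identifies the fiber at $y_j$ of the summand $\Oc$ with the fiber of the pointing subbundle of $N_{\Gamma_0}[y_j\tow q_j]$. So restriction identifies $H^0(\mathcal N)$ with the sections of $\mathcal N|_{\Gamma_0}$ whose value at each $y_j$ lies in that fiber. The subsheaf defined by these conditions is the bundle in the statement. It has colength $k(r-2)$, so its Euler characteristic is $\chi(\mathcal N)$. Now apply semicontinuity.
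\end{proof}

General lines have the largest possible effect.

\begin{lemma}\label{lines}
Let $\Gamma_0=A\cup R$ be a union of two smooth curves meeting at one node, with $R$ nondegenerate. Let $\Mc$ be a line bundle with $H^1(N_{\Gamma_0}|_A\otimes\Mc)=0$. For general $y_j\in R$ and $q_j\in\PP^r$,
\[
h^1\bigl(N_{\Gamma_0}[2y_1\tow q_1]\cdots[2y_k\tow q_k]\otimes\Mc\bigr)=\max\bigl(0,\ h^1(N_{\Gamma_0}\otimes\Mc)-2k\bigr).
\]
\end{lemma}
\begin{proof}
The dual of $H^1(N_{\Gamma_0}\otimes\Mc)$ is $\Omega=H^0(N_{\Gamma_0}^\vee\otimes\Mc^{-1}\otimes\omega_{\Gamma_0})$. By hypothesis and duality, no nonzero $\eta\in\Omega$ vanishes on $R$. Through the Euler sequence, $\eta|_R$ is a linear map
\[
V\longrightarrow H^0\bigl(R,\Mc^{-1}\otimes\omega_{\Gamma_0}(-H)\bigr),\qquad q\longmapsto\eta(q).
\]
The modification $[2y\tow q]$ replaces $\Omega$ by the subspace on which $\eta(q)$ vanishes to order two at $y$.

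For $\eta\ne0$ this linear map has rank at least two. Otherwise $\eta|_R$ would be a multiple of a constant linear form, and that form would vanish on $R$. Now suppose that $\eta_1,\eta_2$ are nonzero and that $\eta_1(q),\eta_2(q)$ are dependent for all $q$. Then $\eta_2(q)=c(q)\eta_1(q)$ for a rational function $c$ of degree zero. Its denominator divides all the coordinates of $\eta_1$, which include two independent linear forms. So $c$ is constant.

Hence any subspace of $\Omega$ of dimension at least two has image of dimension at least two under $\eta\mapsto\eta(q)$, for general $q$. In characteristic zero a general double point then imposes two conditions on it. A one-dimensional subspace is killed outright. The lemma follows by induction on $k$.
\end{proof}

\section{Separating a multiple point}\label{S:sep}

Call a smooth marked curve $f\colon C\to\PP^r$ \emph{ordinary} if $f$ embeds $C\setminus Z$ in $\PP^r\setminus f(Z)$, and any two or three branches through a point of $f(Z)$ have linearly independent tangent directions.

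\begin{lemma}\label{ordinary}
Let $C$ be smooth of genus $g$. Suppose that $H^1(N_C(-Z-Z'))=0$ for a divisor $Z'$ of degree at least $g+3$. Then a general deformation of $C$ fixing the images of the marked points is ordinary.
\end{lemma}
\begin{proof}
If $D$ has degree at most three, then $Z'-D$ is linearly equivalent to an effective divisor. So $H^1(N_C(-Z-D))=0$, and the same holds for nearby curves. Evaluation at one or two further points is therefore a submersion. Two further points have the same image in codimension $r>2$, and one further point maps to $f(Z)$ in codimension $r>1$. So neither happens on a general curve. Taking $D\le Z$ shows that the tangent directions at any three marked points vary independently.
\end{proof}

\begin{lemma}\label{separate}
Let $C$ be ordinary. Let $Z'\le Z$ consist of marked points with distinct images, and suppose that $H^1(N_C(-Z-Z'))=0$. For each $p\in f(Z')$, of multiplicity $\mu$, choose $m',m''\ge1$ with $m'+m''=\mu+1$. Then $C$ deforms to ordinary curves on which each such $p$ is replaced by two points of multiplicities $m'$ and $m''$, and the other multiplicities are unchanged. Their marked divisors specialize to $Z+Z'$.
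\end{lemma}
\begin{proof}
Near each point of $f(Z)$ choose centered affine coordinates in which the branches are graphs $t\mapsto(t,\psi_j(t))$. The $\psi_j$ vary holomorphically over the deformation space of the unmarked map, which is smooth with tangent space $H^0(N_C)$.

At $p\in f(Z')$, let branch $1$ be the one selected by $Z'$, and let $v$ be the value of $\psi_1'(0)$ for the original curve. With a parameter $\tau$, impose
\[
\psi_j(0)=0\quad(j\le m'),\qquad \psi_j(\tau)=\tau v\quad(j>m'),\qquad \frac{\psi_1(\tau)-\psi_1(0)}{\tau}=v .
\]
At the other points of $f(Z)$ impose $\psi_j(0)=0$ for all $j$. These equations are holomorphic at $\tau=0$, where their linearization is the surjection $H^0(N_C)\to N_C|_{Z+Z'}$. So they can be solved for small $\tau$. For $\tau\ne0$, we get $m'$ branches through $p'=0$ and $m''$ through $p''=(\tau,\tau v)$. Branch $1$ passes through both.

It remains to exclude other intersections among these branches. Two branches with distinct tangent directions at $\tau=0$ meet at most once for small $\tau$. So the only possible new intersection is a point $q\neq p',p''$ on branches $j$ and $l$, where $1<j\le m'<l$. The sides of the triangle $p'p''q$ would be linearly dependent chords of branches $1$, $l$ and $j$. Letting $\tau\to0$ would give three dependent tangent directions, which is a contradiction.
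\end{proof}

\section{Rational curves on blowups of the plane}\label{S:plane}

Let $Y$ be the blowup of $\PP^2$ at three or more very general points, with line class $L$ and exceptional curves $E_i$. Recall that any contraction $Y\to\PP^2$ again presents $Y$ as a blowup at very general points; see \cite{DO}.

Let $\Pc\subset\Pic(Y)_{\mathbb R}$ be the convex cone of classes that are nonnegative on every smooth rational curve $\Gamma$ with $\Gamma^2\ge-1$. It contains the nef cone, and it is invariant under permutations of the points and under quadratic transformations. It also contains
\[
3L-\sum_{i\in I}E_i=-K_Y+\sum_{i\notin I}E_i
\]
for every set $I$, because $-K_Y\cdot\Gamma\ge1$ and $\sum_{i\notin I}E_i\cdot\Gamma\ge-1$.

We need the following auxiliary statement. For del Pezzo surfaces compare \cite[Appendix]{Ra2}. The proof uses the degeneration to a surface with a $(-2)$-curve, as in Abramovich--Bertram \cite{AB} and Vakil \cite{Va}.

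\begin{proposition}\label{plane}
Every integral class $D\in\Pc$ with $-K_Y\cdot D=2$ is represented by an unramified map $\PP^1\to Y$.
\end{proposition}
\begin{proof}
Call a class of anticanonical degree two \emph{realized} if it is so represented. Such a map has trivial normal bundle, so it deforms with the surface and its deformations cover the surface. Put $\alpha=L-E_1-E_2-E_3$.

\emph{Step 1: two specializations.} Let $Y_1$ be the blowup at very general points of a smooth cubic $Q$. Define $Y_0$ in the same way, except that the first three points lie on a line $\ell$. The kernel of restriction to $\Pic Q$ is zero for $Y_1$ and is $\mathbb Z\alpha$ for $Y_0$. Since $Q$ is anticanonical and not rational, every rational curve on these surfaces has positive anticanonical degree, except for the $(-2)$-curve $\ell\subset Y_0$.

Suppose that genus zero stable maps of class $D'$, with $-K\cdot D'=2$, cover $Y$. By properness they cover $Y_0$ and $Y_1$. A noncontracted component through a very general point is free \cite[II.3.11]{Ko}, so it has anticanonical degree at least two. Its degree is therefore exactly two. The tangent bundle pulls back to $\Oc(2)\oplus\Oc$ on it, so it is unramified. Any other noncontracted component maps to $\ell$. Thus $Y_1$ carries an unramified rational curve of class $D'$, and hence $D'$ is realized. Likewise $Y_0$ carries one of class $D'-b\alpha$ for some $b\ge0$.

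\emph{Step 2: if $D\cdot\alpha\ge0$ and $D-\alpha$ is realized, then $D$ is realized.} By Step 1, $Y_0$ carries a free unramified rational curve of class $D-b\alpha$ with $b\ge1$. A general deformation of it meets $\ell$ transversely, at $D\cdot\alpha+2b\ge b$ points of the source. Attach copies of $\ell$ at $b$ of these points. The result is an unramified map of class $D$. Its normal bundle $N$ has degree $b$ on the main component and degree $-1$ on each copy of $\ell$. Hence $H^1(N(-z))=0$ for a general point $z$ of the main component. The map therefore deforms with the surface and with the image of $z$. So stable maps of class $D$ cover $Y$, and Step 1 applies.

\emph{Step 3: induction.} Write $D=eL-\sum\mu_iE_i$, where $e,\mu_i\ge0$, and induct on $e$. After permutations and quadratic transformations that lower $e$, we may assume that $\mu_1\ge\mu_2\ge\cdots$ and $D\cdot\alpha\ge0$. Put $A_k=3L-E_1-\dots-E_k$. Then
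\[
D=(D\cdot\alpha)L+(\mu_1-\mu_2)(L-E_1)+(\mu_2-\mu_3)(2L-E_1-E_2)+\sum_{k\ge3}(\mu_k-\mu_{k+1})A_k .
\]
The coefficients are nonnegative integers, and the classes lie in $\Pc$. If no $A_k$ occurs, then $D=L-E_1$, which is realized. Otherwise we claim that $D-\alpha\in\Pc$. There are three cases.
\begin{itemize}
\item Some $A_k$ with $k\le7$ occurs. Then $A_k-\alpha=2L-E_4-\dots-E_k$ is nef.
\item Some $A_k$ occurs together with one of the first three classes. Both $A_k+L-\alpha$ and $A_k+(L-E_1)-\alpha$ have the form $3L-\sum_IE_i$. The third class is $(L-E_1)+(L-E_2)$.
\item Only classes $A_k$ with $k\ge8$ occur. Since $-K\cdot A_k=9-k$, the class $A_8$ occurs at least twice. Two quadratic transformations and a permutation take $2A_8-\alpha=5L-E_1-E_2-E_3-2(E_4+\dots+E_8)$ to $A_7$.
\end{itemize}
This proves the claim. By induction $D-\alpha$ is realized, and Step 2 finishes the proof.
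\end{proof}

\section{Rational curves on scrolls}\label{S:scroll}

Let $S\subset\PP^r$ be the rational normal surface scroll of type $(\lfloor\frac{r-1}2\rfloor,\lceil\frac{r-1}2\rceil)$, and let $F$ be the class of a ruling. Then $H^2=r-1$, $H\cdot F=1$ and $-K_S=2H-(r-3)F$. Since $S$ is $\mathbb F_0$ or $\mathbb F_1$, its blowup at very general points is a surface of the kind considered in Section~\ref{S:plane}.

\begin{lemma}\label{automatic}
Let $T$ be an unramified map $\PP^1\to S$ of class $aH$. Then its normal bundle in $\PP^r$ fits in an exact sequence
\[
0\to\Oc\bigl((r+1)a-2\bigr)\to N_T\to\Oc\bigl((r+1)a\bigr)^{r-2}\to0 .
\]
\end{lemma}
\begin{proof}
A linear form restricts to $S$ as $uP(t)+vQ(t)$, where $P$ and $Q$ are polynomials and $[u:v]$ is the coordinate on the rulings. It is conormal to $S$ at $(t,[u:v])$ when $P(t)=Q(t)=uP'(t)+vQ'(t)=0$. The pairs for which both $P$ and $Q$ vanish doubly at $t$ form a subbundle $\Oc_S(-2F)^{r-3}\subset N_S^\vee(H)$. Dualizing and comparing determinants gives
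\[
0\to\Oc_S(-K_S)\to N_S\to\Oc_S(H+2F)^{r-3}\to0 .
\]
Both $-K_S$ and $H+2F$ have degree $(r+1)a$ on $T$. So $N_S|_T\simeq\Oc((r+1)a)^{r-2}$, while $N_{T/S}$ has degree $(r+1)a-2$.
\end{proof}

To apply Proposition~\ref{plane}, we need classes in $\Pc$. The first criterion comes from the standard specialization to infinitely near points; compare \cite{Ro}.

\begin{lemma}\label{nef}
Let $a\ge\mu_1\ge\dots\ge\mu_l\ge0$ be integers, with $l>r$. If $\mu_1+\dots+\mu_{r+1}\le(r-1)a$ and $\sum\mu_i\le(r+1)a$, then $D=aH-\sum\mu_iE_i$ is nef on a very general blowup of $S$.
\end{lemma}
\begin{proof}
It suffices to find one iterated blowup on which $D$ is nef. Choose each point on the exceptional curve of the previous one. Take the first $r+1$ along a smooth hyperplane section, and the others general. The classes $\alpha=H-E_1-\dots-E_{r+1}$, $E_j-E_{j+1}$ and $E_l$ are then irreducible curves, and $D$ is nonnegative on each. Moreover
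\[
D=a\alpha+\sum_{j<l}c_j(E_j-E_{j+1})+c_lE_l,\qquad c_j=a\min(j,r+1)-\sum_{i\le j}\mu_i\ge0 .\qedhere
\]
\end{proof}

Merging points can destroy the inequality on the $r+1$ largest multiplicities. The next lemma shows that this is harmless when there are enough other points.

\begin{lemma}\label{merged}
Keep the hypotheses of Lemma~\ref{nef}. Let $M\ge1$ and $0\le\nu_1,\dots,\nu_h\le2M$ be integers with $\sum\mu_i+\sum\nu_j\le(r+1)a$. Suppose that at least $13r+2h+3$ of the $\mu_i$ are at least $M$. Then $D=aH-\sum\mu_iE_i-\sum\nu_jE_{l+j}$ lies in $\Pc$.
\end{lemma}
\begin{proof}
The hypotheses give $a\ge6M$. Put $w=(r-1)a-\mu_1-\dots-\mu_r$, so that $w\ge\mu_{r+1}\ge M$. The $r+1$ largest multiplicities of $D$ have sum at most $\sum_{i\le r+1}\max(\mu_i,2M)$. If $\mu_{r-1}<2M$, this is at most $(r-2)a+6M\le(r-1)a$. Otherwise it is at most $\mu_1+\dots+\mu_r+\max(\mu_{r+1},3M)$. So Lemma~\ref{nef} applies if $w\ge3M$.

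Assume now that $w<3M$. Since $(12r+2h+3)M\le\sum_{i>r}\mu_i\le2a+w$, we have
\[
a\ge(6r+h)M .
\]
Contract the disjoint $(-1)$-curves $F-E_i$ for $i\le r$, the curve $H-E_1-\dots-E_r$, and all $E_j$ with $j>r$. This gives a map to $\PP^2$ with line class $H+F-E_1-\dots-E_r$. In this model $D$ has degree $a+w$ and multiplicities
\[
a-\mu_1,\ \dots,\ a-\mu_r,\quad w,\ \mu_{r+1},\dots,\mu_l,\ \nu_1,\dots,\nu_h .
\]
The first $r-1$ of these sum to $x=w+\mu_r$. Put $y=a-\mu_r$. Then $x+y=a+w$, and $y\ge(a+w)/r\ge6M$. As $\Pc$ is convex and symmetric in the points, it suffices to treat the class in which the first $r-1$ multiplicities are replaced by $(x,0,\dots,0)$. That class is
\[
D'=x\Phi_1+y\Phi_2-\sum b_jE'_j .
\]
Here $\Phi_1$ and $\Phi_2$ are the pencils of lines through two of the points, and the $b_j$ are $w,\mu_{r+1},\dots,\mu_l,\nu_1,\dots,\nu_h$.

Put $z=\min(x,y)$. We claim that
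\begin{equation}\label{claim}
b_j\le z\ \text{ for all } j,\qquad \sum_j\max(0,b_j-z/2)\le|x-y| .
\end{equation}
If $x\ge6M$, then $b_j\le3M\le z/2$ for all $j$, and \eqref{claim} holds. If $x<6M$, then $z=x\ge2M$, and $\mu_i\le z/2$ for $i>r$. Each of $w,\nu_1,\dots,\nu_h$ is at most $z$ and exceeds $z/2$ by at most $M$. Since $y-x\ge a-12M\ge(h+1)M$, the claim holds again.

The class $K'=2\Phi_1+2\Phi_2-\sum E'_j$ lies in $\Pc$, as it is a quadratic transform of a class $3L-\sum_IE_i$. For one of the two pencils $\Phi$, we have $D'\cdot\Phi=z$ and
\[
D'=\tfrac z2K'+|x-y|\,\Phi+\sum(\tfrac z2-b_j)E'_j .
\]
By \eqref{claim}, $D'$ is a nonnegative combination of $K'$, $\Phi$, and the irreducible curves $E'_j$ and $\Phi-E'_j$. It is also nonnegative on these curves, where its degrees are $b_j$ and $z-b_j$. Hence $D'\in\Pc$.
\end{proof}

\section{The two components}\label{S:comp}

The first component carries the genus. Its construction uses the main theorem of \cite{ALY}. Let $C\subset\PP^{r'}$ be a general nonspecial curve of genus $g$ and degree $d'\ge g+r'$, with $(d',g,r')\notin\{(5,2,3),(6,2,4),(7,2,5)\}$. That theorem says that $H^0(N_C(-D))=0$ or $H^1(N_C(-D))=0$ for a general effective divisor $D$ of any degree. For $r'=2$ this is immediate, since $N_C$ is a nonspecial line bundle.

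\begin{proposition}\label{A}
Let $c=2g+2$, let $0\le\kappa\le r-2$, and put $\rho=(r-\kappa)c+4$. Given $\kappa+\rho$ general points, there is a smooth curve $A$ in $\PP^r$ of genus $g$ and degree $d_A=(r-1)c-g+1$ with $c$ marked points over each of the first $\kappa$ points and one over each of the others, such that
\[
H^0(N_A(-Z_A))=H^1(N_A(-Z_A))=H^1(\Oc_A(H))=0 .
\]
\end{proposition}
\begin{proof}
Choose a linear space $\Lambda\simeq\PP^{r-\kappa}$ complementary to the span of $p_1,\dots,p_\kappa$. Let $A_0$ be a general nonspecial curve in $\Lambda$ of genus $g$ and degree $(r-\kappa-1)c-g+1$. This degree exceeds $g+r-\kappa$, so we are not in an exceptional case. Let $D$ consist of $\rho$ general points of $A_0$. Then $\chi(N_{A_0/\Lambda}(-D))=0$, so this bundle has no cohomology.

For each $i\le\kappa$, join $p_i$ by lines to a general divisor $Y_i\subset A_0$ of degree $c$, and mark $p_i$ on each line. The bundle $N_{A_0}=N_{A_0/\Lambda}\oplus\Oc_{A_0}(H)^{\kappa}$ has no $H^1$. So Lemma~\ref{smooth} smooths the union while fixing these marked points. Now extend $D$ to $\rho$ further sections of the family, and mark them too. By Lemma~\ref{limit} with $\delta=1$, the cohomology of $N_A(-Z_A)$ on the general fiber is bounded by that of
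\[
N_{A_0/\Lambda}(-D)\oplus\bigoplus_{i\le\kappa}\Oc_{A_0}(H-D+2Y_i).
\]
We have $h^0(\Oc_{A_0}(H))=\rho-2c$. So $\Oc_{A_0}(H-D)$ has $h^0=0$ and $h^1=2c$. The $c$ general double points $2Y_i$ impose independent conditions on the sections of its Serre dual. Hence every summand has no cohomology.

The vanishing of $H^1(\Oc(H))$ holds on the union, and so on its smoothing. Finally, $H^1(N_A(-Z_A))=0$ lets us move the points to general position.
\end{proof}

The second component is rational and carries the remaining branches.

\begin{proposition}\label{R}
Let $a\ge2$ and $\mu_1,\dots,\mu_l\ge0$. Suppose that a very general blowup of $S$ has a class $aH-\sum_{i\le l'}\mu_iE_i\in\Pc$, for some $l'\ge l$, with $\sum_{i\le l'}\mu_i=(r+1)a-2$. Let $u_1,\dots,u_l\ge0$ be integers. Suppose that $J=\{i:u_i>0\}$ has at most $r-2$ elements and that $\mu_i=a$ for $i\in J$.

Let $p_1,\dots,p_l$ be general. Let $\ell$ be any line disjoint from the span $\Pi$ of $\{p_i\}_{i\in J}$, and let $x\in\ell$ be different from all the $p_i$. Then there is a nondegenerate smooth rational curve $R$ in $\PP^r$ of degree $e=(r-1)a+\sum u_i+1$, with $\mu_i+u_i$ marked points over each $p_i$ and a further point over $x$, with the following properties. Here $P=\bigoplus_{i\in J}\Oc(e+2a+2u_i)\to N_R$ is the sum of the maps \eqref{pointing}.
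\begin{enumerate}
\item[(a)] $N_R(-Z_R)$ is globally generated, where $Z_R$ is the sum of the marked points over the $p_i$.
\item[(b)] The map $P|_x\oplus T_x\ell\to N_R|_x$ is injective.
\item[(c)] $H^0(N_R(-e-j))=H^0(P(-e-j))$ for all $j\ge2a+3$.
\end{enumerate}
\end{proposition}
\begin{proof}
The given class has anticanonical degree two, so Proposition~\ref{plane} represents it by a free unramified rational curve. A general deformation is transverse to the exceptional curves. Its image is an unramified curve $T$ on $S$ with $\mu_i$ branches through the $i$th point, and we mark these for $i\le l$. It is birational onto its image and has degree $(r-1)a>r-1$, so it is nondegenerate. By Lemma~\ref{automatic}, $H^1(N_T(-Z_T))=0$, and all summands of $E=N_T(-(r-1)a)$ have degree at most $2a$. These conditions are open. So we may deform $T$ in $\PP^r$ until its marked points lie over the general points $p_i$.

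For $i\in J$, attach $u_i$ lines joining $p_i$ to general points of $T$, and mark $p_i$ on each. Attach one more line, joining $x$ to a general point $y\in T$, and mark $x$ on it. Let $R$ be a general fiber of the smoothing given by Lemma~\ref{smooth}. Then $H^1(N_R(-Z_R-x))=0$, which is (a). The span of $\ell$ and $\Pi$ is a proper subspace, so it does not contain $y$. This gives (b) on the special fiber, and hence on $R$.

For (c), the maps \eqref{pointing} give an injection $\Oc(2a)^J\to E$. By the bound on the summands of $E$, it is a direct summand, and the quotient $Q$ has summands of degree at most $2a$. The double modifications towards the $p_i$ enlarge this subbundle to $\bigoplus_J\Oc(2a+2u_i)$ and leave $Q$ unchanged. At $y$, the direction towards $x$ is independent of the directions towards the $p_i$, $i\in J$. So the last modification leaves the subbundle unchanged and replaces $Q$ by a subsheaf of $Q(2y)$. Lemma~\ref{limit} with $\delta=1$ now gives, for $j\ge2a+3$,
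\[
h^0(N_R(-e-j))\le\sum_{i\in J}h^0(\Oc(2a+2u_i-j))=h^0(P(-e-j)).
\]
Since $P\to N_R$ is injective by (b), equality holds.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S:proof}

Lemma~\ref{lower} gives the necessity of $\varphi(\lambda)\le0$ and the lower bound in \eqref{twists}. Assume from now on that $\varphi(\lambda)\le0$.

Adding a point of multiplicity one raises $\lambda$ by one, and affects neither $\varphi$ nor \eqref{range}. A curve for the enlarged class gives one for the original class by forgetting the point, and the upper bound in \eqref{twists} is inherited. So we may assume that
\begin{equation}\label{tight}
\varphi(\lambda)\le0<\varphi(\lambda+1).
\end{equation}

\subsection*{Step 1: dividing the degree}
Put
\[
c=2g+2,\qquad a=\lfloor\lambda/2\rfloor-c-2,\qquad q=\lambda-2a-2c\in\{4,5\}.
\]
By \eqref{tight} and \eqref{range}, we have $\sum_{i\le r-1}\max(0,\lambda+1-2m_i)>2B$. The last term is the largest, so $\lambda+1-2m_{r-1}>8g+72$. Hence $a\ge m_{r-1}+c$. In particular, the number $\kappa$ of indices with $m_i>a$ is at most $r-2$.

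Let $\rho$ and $d_A$ be as in Proposition~\ref{A}. The curve $A$ has $n_A=rc+4$ marked points, and $n_A-d_A+g-1=2c$. Define
\[
u_i=\max(0,m_i-a-c),\qquad u=\sum u_i,\qquad e=(r-1)a+u+1,\qquad k=d-d_A-e .
\]
Then $2k+2=-\varphi(\lambda-q)$. For $\ell\ge\lambda-q$, the increments $\varphi(\ell+1)-\varphi(\ell)$ lie between $1$ and $r-1$. So \eqref{tight} gives $4\le2k+2<6(r-1)$, that is,
\[
1\le k\le3r-5 .
\]
We also record that
\begin{equation}\label{count}
n-n_A=\lambda-2c+e+k .
\end{equation}

\subsection*{Step 2: dividing the multiplicities}
Put $G=k+q+g+3$, so that $g+3\le G\le3r+g+3$. Then
\begin{equation}\label{enough}
\kappa+\rho+2G+\bigl(13r+2(G+g)+3\bigr)\le2rg+6g+27r+19\le B\le s .
\end{equation}
For $i\le s-2G$, set
\[
\mu_i=\begin{cases}m_i-c-u_i&\text{if }i\le\kappa,\\ m_i-1&\text{if }\kappa<i\le\kappa+\rho,\\ m_i&\text{otherwise.}\end{cases}
\]
These numbers lie between $0$ and $a$, and $\mu_i=a$ whenever $u_i>0$. They are bounded by the nonincreasing sequence $m_i-u_i$. So the sum of any $r+1$ of them is at most
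\[
m_1+\dots+m_{r+1}-u\le d-B-u=(r-1)a+d_A+k+1-B\le(r-1)a .
\]

Group the last $2G$ multiplicities in pairs, and replace each pair $(m',m'')$ by the single number $m'+m''-1$. Call the results $\mu_{s-2G+1},\dots,\mu_l$, where $l=s-G$. By \eqref{count},
\[
\sum_{i\le l}\mu_i=n-n_A-u-G=(r+1)a-g-2 .
\]
Append $g$ further multiplicities equal to one, which brings the sum to $(r+1)a-2$. Apply Lemma~\ref{merged} with $M=m_{s-2G+1}$, taking the $G$ merged and the $g$ appended multiplicities as the $\nu_j$. By \eqref{enough}, enough of the other $\mu_i$ are at least $M$. So the class lies in $\Pc$, and the numerical hypotheses of Proposition~\ref{R} hold.

\subsection*{Step 3: gluing}
Choose general points $p_1,\dots,p_l$. Let $A$ be given by Proposition~\ref{A} for the first $\kappa+\rho$ of them. It is nondegenerate, so its tangent line $\ell$ at a general point $x$ misses the span of $p_1,\dots,p_\kappa$. Let $R$ be given by Proposition~\ref{R} for this $x$ and $\ell$. By property (b), $\Gamma_0=A\cup_xR$ is unramified.

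For $t\ge0$, put $j=\lambda-2c+t\ge2a+4$. Let $\Mc_t$ be the line bundle on $\Gamma_0$ that is $\Oc_A(-Z_A)$ on $A$ and has degree $-e-j$ on $R$. It is unique up to isomorphism. We claim that
\begin{equation}\label{h0}
h^0(N_{\Gamma_0}\otimes\Mc_t)\le\sum_{i\le r-1}\max(0,2m_i-\lambda-t).
\end{equation}

Let $\sigma$ be a section. Then $\sigma|_R$ is a section of $N_R(-e-j)$ with at most a simple pole at $x$, in the direction of $\ell$. By (c), applied with $j-1$, it takes values in $P$. By (b) it therefore has no pole. So $\sigma$ maps to zero in $T^1_x$, and $\sigma|_A$ lies in $H^0(N_A(-Z_A))=0$. Thus $\sigma$ vanishes at $x$. The kernel of $N_R|_x\to N_{\Gamma_0}|_x$ is the direction of $\ell$. So by (b) again, $\sigma|_R$ vanishes at $x$ as a section of $P(-e-j)$. Hence
\[
h^0(N_{\Gamma_0}\otimes\Mc_t)\le h^0(P(-e-j-1))=\sum_{i\in J}\max(0,2a+2u_i-j).
\]
Since $a+u_i=m_i-c$ for $i\in J$, this proves \eqref{h0}.

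The curve $\Gamma_0$ has degree $d-k$, and $\deg\Mc_t=-(n-k+t)$ by \eqref{count}. So
\[
\chi(N_{\Gamma_0}\otimes\Mc_t)=2(d-k)+2g-2-(r-1)(\lambda+t),
\]
and \eqref{h0} becomes
\begin{equation}\label{h1}
h^1(N_{\Gamma_0}\otimes\Mc_t)\le\varphi(\lambda+t)+2k .
\end{equation}

\subsection*{Step 4: adding lines and separating the points}
Attach $k$ general lines at general points $y_1,\dots,y_k\in R$. Put $Z=Z_A+Z_R$. By (a), Lemma~\ref{smooth} applies with $Y_0=A$. It smooths the union to a curve $C$ of degree $d$ and genus $g$, fixing the images of $Z$. We have $H^1(\Oc_C(H))=0$, because this holds on the union.

Let $Z'$ consist of one marked point over each of the $G$ merged points, so that $\deg(Z+Z')=n$. Let $D$ consist of $t$ further sections of the family meeting $R$. By \eqref{count}, the line bundle $\Oc_{\Gamma_0}(-Z-Z'-D+\sum y_i)$ is isomorphic to $\Mc_t$, whatever the $y_i$ are. Also $H^1(N_{\Gamma_0}|_A\otimes\Mc_t)=0$, since this bundle contains $N_A(-Z_A)$ with finite colength. So Lemma~\ref{limit} with $\delta=0$, Lemma~\ref{lines} and \eqref{h1} give
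\begin{equation}\label{final}
h^1(N_C(-Z-Z'-D))\le\max\bigl(0,\varphi(\lambda+t)\bigr).
\end{equation}
One choice of $C$ serves for all $t$. Indeed, for large $t$ the inequality says that $h^0=0$, and this persists when $t$ grows.

For $t=0$ we get $H^1(N_C(-Z-Z'))=0$. Since $\deg Z'=G\ge g+3$, Lemma~\ref{ordinary} lets us assume that $C$ is ordinary. Lemma~\ref{separate} then splits each merged point into its original pair. The result is an ordinary curve with multiplicities $m_1,\dots,m_s$, whose marked divisor specializes to $Z+Z'$. By semicontinuity it inherits \eqref{final}. In particular it is unobstructed, so its $s$ points can be moved to general position. Its strict transform in $X$ is the required curve. \qed

\begin{proof}[Proof of Corollary~\ref{equal}]
The inequality is necessary by \eqref{chi}. If it holds, then $d\ge sm/2-1$. Since $s\ge3B$, this gives $d-(r+1)m\ge B$. Both $(r-1)\lambda$ and $(r-1)\cdot2m$ are then at most $2d+2g-2$. So $\varphi(\lambda)\le0$, and Theorem~\ref{main} applies.
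\end{proof}

\begin{proof}[Proof of Corollary~\ref{icurves}]
By \eqref{chi}, we have $(r-1)(\lambda+i+1)=2d-2$. So $\varphi(\lambda+i+1)\le0$ if and only if $(r-1)m_1\le d-1$. A bundle $N$ of rank $r-1$ and degree $i(r-1)$ on $\PP^1$ is $\Oc(i)^{r-1}$ exactly when $H^1(N(-i-1))=0$. Necessity now follows from Lemma~\ref{lower}. Sufficiency follows from \eqref{twists}, since $\varphi$ is nondecreasing.
\end{proof}

\section{A family of exceptions}\label{S:exc}

Let $a\ge2$ and $r=4a-1$. Consider the class of degree $4a^2$ with multiplicity $a$ at $r+3$ points and multiplicity one at two more. The first example is $(16;2^{10},1,1)$ in $\PP^7$. This class is Cremona reduced. For $g=0$ it has $\lambda=2a+1$ and $\varphi(\lambda)=0$. It also meets the numerical conditions of Corollary~\ref{icurves} with $i=-1$, apart from \eqref{range}.

\begin{proposition}
This class contains no irreducible rational curve.
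\end{proposition}
\begin{proof}
We may write $V=\CC^{r+3}/\langle\mathbf 1,x\rangle$, where $\mathbf 1=(1,\dots,1)$ and $x=(x_i)$, so that the first $r+3$ points are the basis vectors $e_i$. Represent the other two points by general vectors $w,y\in\CC^{r+3}$.

Suppose that the curve exists. Parametrize it by a $V$-valued polynomial $f(z)$ of degree $4a^2$, sending $0$ to $[w]$ and $\infty$ to $[y]$. Let $g_i$, of degree $a$, define the preimage of $[e_i]$. Partial fractions give
\[
\frac{f(z)}{z\prod g_i(z)}=\sum_iR_i(z)e_i-\frac{bw}{z},
\]
where $b\ne0$ and $R_i=\sum_{k\ge0}c_{i,k}z^{-k-1}$ has exact denominator $g_i$. At infinity the left side is $b'yz^{-2a-1}+\cdots$, with $b'\ne0$. So there are scalars $\theta_k,\theta'_k$ with
\[
c_{i,k}=\theta_k+x_i\theta'_k+bw_i\delta_{k,0}+b'y_i\delta_{k,2a}\qquad(0\le k\le2a).
\]
By Kronecker's theorem, the Hankel matrix $(c_{i,j+k})_{0\le j,k\le a}$ of $R_i$ is singular, and its upper left $a\times a$ block is invertible. Let $\epsilon_0$ and $\epsilon_a$ be the first and last diagonal matrix units. After rescaling the first and last rows and columns, we obtain symmetric matrices $\Theta,\Theta'$ of size $a+1$ such that
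\[
\det(\Theta+x_i\Theta'+w_i\epsilon_0+y_i\epsilon_a)=0\qquad\text{for all } i,
\]
and the coefficient of $y_i$ in each equation is nonzero.

For fixed $x$ and $w$, these equations define a rational map $(\Theta,\Theta')\mapsto y$ on the space of all pairs of symmetric matrices, and it is regular at our pair. That space has dimension $(a+1)(a+2)$. The map is invariant under congruence by the invertible matrices that fix the first and last basis vectors. This group has dimension $a^2-1$, and a general pair of quadratic forms has finite stabilizer. So the image has dimension at most $3a+3$. This is less than $4a+2=r+3$, which contradicts the generality of $y$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Abramovich and A. Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. 276 (2001).
\bibitem{ALY} A. Atanasov, E. Larson and D. Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. 257 (2019); arXiv:1509.01724.
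\bibitem{CL} A. Cela and C. Lian, \emph{Interpolation for rational curves with secants}, arXiv:2607.01432.
\bibitem{DO} I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).
\bibitem{DM} O. Dumitrescu and R. Miranda, \emph{On $(i)$-curves in blowups of $\PP^r$}, arXiv:2104.14141.
\bibitem{DM2} O. Dumitrescu and R. Miranda, \emph{Coxeter theory for curves on blowups of $\PP^r$}, arXiv:2205.13605.
\bibitem{Ga} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. 10 (2001).
\bibitem{GP} L. G\"ottsche and R. Pandharipande, \emph{The quantum cohomology of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom. 48 (1998).
\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Geometry of families of nodal curves on the blown-up projective plane}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{HH} R. Hartshorne and A. Hirschowitz, \emph{Smoothing algebraic space curves}, Lecture Notes in Math. 1124 (1985), 98--131.
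\bibitem{KLO} B. Kim, Y. Lee and K. Oh, \emph{Rational curves on blowing-ups of projective spaces}, arXiv:math/0612607.
\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{LV} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi 11 (2023).
\bibitem{Ra2} Z. Ran, \emph{Bend, break and count}, arXiv:alg-geom/9704004.
\bibitem{Ra} Z. Ran, \emph{Normal bundles of rational curves in projective spaces}, Asian J. Math. 11 (2007).
\bibitem{Ro} J. Ro\'e, \emph{On the existence of plane curves with prescribed multiple points}, arXiv:math/9807066.
\bibitem{Sa} G. Sacchiero, \emph{Normal bundles of rational curves in projective space}, Ann. Univ. Ferrara Sez. VII 26 (1980).
\bibitem{Va} R. Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. 102 (2000).
\end{thebibliography}

\end{document}
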